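\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{A resolvent construction of measures with trivial left and non-trivial right tail boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alpeev proved that a countable group carries a non-degenerate measure with trivial left and non-trivial right tail boundary exactly when it is amenable and has a non-trivial ICC factor. We give a short proof of this theorem, including the freeness of the boundary action. The analysis of sample paths is replaced by the resolvent identity in the group algebra.
\end{abstract}

\section{Introduction}

Fix a probability measure $\nu$ on a countable group $G$, and let $X_1,X_2,\ldots$ be independent with law $\nu$. The products $Z_n=X_1\cdots X_n$ form the {\em right random walk}, and the products $X_n\cdots X_1$ form the {\em left} one. The measure is {\em non-degenerate} if every element of $G$ is a product of elements of its support. The {\em tail boundary} of a walk is the probability space determined by its tail $\sigma$-algebra; for the right walk we write $\partial(G,\nu)$. A group is {\em ICC} if the identity is its only element with finitely many conjugates. The trivial group counts as ICC.

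When $\nu$ has finite entropy, the two boundaries are both trivial or both non-trivial \cite{KaVe83}. Kaimanovich \cite{Ka83} showed on the lamplighter group that this can fail for infinite entropy, and Alpeev \cite{Al21} found all groups on which it can fail. This note gives a new proof of Alpeev's result.

\begin{theor}\label{thm: main}
A countable group $G$ admits a non-degenerate probability measure whose left tail boundary is trivial and whose right tail boundary is non-trivial if and only if $G$ is amenable and has a non-trivial ICC factor-group. In that case the measure can be chosen with full support, and so that the action of $G$ on the right boundary descends to an essentially free action of the maximal ICC factor.
\end{theor}

The proof in \cite{Al21} joins the construction of trivial boundaries by Kaimanovich and Vershik \cite{KaVe83} and Rosenblatt \cite{Ro81} with the construction of non-trivial ones by Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV19}, as developed by Erschler and Kaimanovich \cite{ErKa19}. It studies the records of a heavy-tailed process, recovers earlier positions of the walk from the current one, assembles them into a tail-measurable function, and works out how the group acts on this function. The later constructions in \cite{Al24} and \cite{FoFr26} build on the same framework.

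None of these steps is needed here. We build $\nu$ as an increasing limit of measures $\nu_k$ of mass $1-1/k$, and follow only the normalized resolvents $\rho_k=\frac1k\sum_{n\ge0}\nu_k^{*n}$. The resolvent identity gives a one-step recursion for $\rho_k$. By the triangle inequality, this recursion makes $\rho_k$ asymptotically invariant under right translations, while keeping it at distance at least $1$ from all its left translates by non-identity elements. The first property trivializes the left boundary. The second, being uniform in the translating element, gives non-triviality and freeness of the right boundary at once.

We keep from \cite{Al21} the shape of the measure: a heavy-tailed mixture of almost invariant measures, each translated by a ``lock''. Locks are the switching elements of \cite{FTV19,FHTV19}, and we prove what we need about them. The new ingredients are the recursion for $\rho_k$ as a substitute for records, and the derivation of freeness from a uniform norm bound. We quote only classical facts: the Poisson formula, the amenability of groups with a trivial boundary, Reiter's condition, and Neumann's covering lemma. The papers \cite{Al21,ErKa19} also describe the boundary explicitly. That description is not part of Theorem \ref{thm: main}, and we do not pursue it.

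\section{The maximal ICC factor}

Let $\nu$ be a non-degenerate measure on $G$. A bounded function $f$ on $G$ is {\em right harmonic} if $f(x)=\sum_h\nu(h)f(xh)$ for all $x$, and {\em left harmonic} if $f(x)=\sum_h\nu(h)f(hx)$ for all $x$. Inversion exchanges left and right, at the cost of reflecting $\nu$.

We use the following standard facts, see \cite{KaVe83,Ka92}. The tail boundary $\partial(G,\nu)$ coincides mod $0$ with the Poisson boundary. It is a standard probability space $(B,\mu)$ with a non-singular $G$-action, and the {\em Poisson formula}
\[
f(x)=\int_B u(x\xi)\,d\mu(\xi)
\]
defines a linear isometry $u\mapsto f$ of $L^\infty(B,\mu)$ onto the space of right harmonic functions with the supremum norm. Thus the right (left) boundary is trivial exactly when all right (left) harmonic functions are constant. If either boundary is trivial, then $G$ is amenable \cite[Section 4]{KaVe83}.

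Let $H$ be the intersection of all normal subgroups $N$ with $G/N$ ICC, and put $\Gamma=G/H$. If $gH$ has finitely many conjugates, then so does $gN$ for each such $N$, whence $g\in H$. So $\Gamma$ is ICC, and every ICC factor of $G$ is a factor of $\Gamma$. This is the {\em maximal ICC factor}.

The next lemma is known, see \cite{Ja04} and \cite[Section 5]{ErKa19}. For completeness we include a proof by the classical martingale argument (compare \cite{Go26}).

\begin{lem}\label{lem: factor}
For a non-degenerate $\nu$, every right or left harmonic function is constant on the cosets of $H$.
\end{lem}

\begin{proof}
By inversion it suffices to treat right harmonic functions. The group $G$ acts on them by left translations. Let $N$ be the kernel of this action, so that they are all constant on the cosets of $N$. It is enough to show that $G/N$ is ICC.

Suppose that the conjugacy class of $gN$ is represented by a finite set $C\subset G$. Fix a right harmonic $f$ and $x\in G$. The bounded martingale $f(xZ_n)$ converges in $L^1$. For $c\in C$ pick $m$ with $\nu^{*m}(c)>0$. Then
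\[
\nu^{*m}(c)\,\E|f(xZ_nc)-f(xZ_n)|\le \E|f(xZ_{n+m})-f(xZ_n)|\to0 .
\]
Since $gxZ_n\in xZ_nCN$, harmonicity gives
\[
|f(gx)-f(x)|\le \E|f(gxZ_n)-f(xZ_n)|\le\sum_{c\in C}\E|f(xZ_nc)-f(xZ_n)|\to0 .
\]
Hence $g\in N$.
\end{proof}

This settles the ``only if'' part of Theorem \ref{thm: main}: a trivial left boundary makes $G$ amenable, and a non-constant right harmonic function makes $\Gamma$ non-trivial. From now on $G$ is amenable and $\Gamma$ is non-trivial; then $\Gamma$ is amenable as well. We construct the measure on $\Gamma$ and lift it to $G$ at the end.

\section{Resolvents of a measure with heavy tail}

We work in the real Banach algebra $\ell^1(\Gamma)$. Convolution is written as a product, and group elements are identified with point masses, so the identity $e$ is the unit. For bounded $f$ we put $\langle f,\alpha\rangle=\sum_x f(x)\alpha(x)$.

Given any probability measures $\lambda_{10},\lambda_{11},\ldots$ on $\Gamma$, define for $k\ge10$
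\begin{equation}\label{eq: def}
\nu_k=\frac9{10}\,e+\sum_{j=10}^{k-1}\frac{\lambda_j}{j(j+1)},\qquad
\rho_k=\frac1k\sum_{n\ge0}\nu_k^n,\qquad
\nu=\lim_{k\to\infty}\nu_k .
\end{equation}
The mass of $\nu_k$ is $1-1/k$. Therefore $\nu$ and $\rho_k$ are probability measures, and $k\rho_k=(e-\nu_k)^{-1}$. Note that $\rho_{10}=e$, and that $\rho_k$ depends only on the $\lambda_j$ with $j<k$.

\begin{lem}\label{lem: resolvent}
For every $k\ge10$:
\begin{enumerate}
\item[(a)] $\|\rho_{k+1}-\rho_k\|\le 2/(k+1)$;
\item[(b)] $(k+1)\rho_{k+1}=k\rho_k+\rho_k\lambda_k\rho_k+\eta_k$, where $\|\eta_k\|\le 2/k$;
\item[(c)] $k(e-\nu)\rho_k=e-\tau_k\rho_k$ for some probability measure $\tau_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The resolvent identity $q^{-1}-p^{-1}=p^{-1}(p-q)q^{-1}$, for $p=e-\nu_k$ and $q=e-\nu_{k+1}$, reads
\[
(k+1)\rho_{k+1}-k\rho_k=\rho_k\lambda_k\rho_{k+1}.
\]
So $(k+1)(\rho_{k+1}-\rho_k)=\rho_k\lambda_k\rho_{k+1}-\rho_k$ is a difference of two probability measures, which gives (a). Then (b) holds with $\eta_k=\rho_k\lambda_k(\rho_{k+1}-\rho_k)$. For (c), put $\tau_k=k(\nu-\nu_k)$ and use $k(e-\nu_k)\rho_k=e$.
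\end{proof}

\begin{rem}
The measure $\tau_k\rho_k$ is the law of the left walk stopped at its first increment drawn from $\nu-\nu_k$; stopped measures of this kind are classical, see e.g.\ \cite{Wi90}. After division by $k+1$, the error in (b) is summable. This plays the role of the simplicity of records in \cite{FHTV19,ErKa19}.
\end{rem}

\section{Construction}

The ICC property enters through the following form of the lock lemma.

\begin{lem}\label{lem: lock}
There is a sequence $(b_m)$ in $\Gamma$ such that for all $\alpha,\beta,\gamma\in\ell^1(\Gamma)$
\[
\lim_{m\to\infty}\|\alpha+\beta b_m\gamma\|=\|\alpha\|+\|\beta\|\,\|\gamma\| .
\]
\end{lem}

\begin{proof}
Let $A\subset\Gamma$ be finite. We look for $b$ such that the products $xby$, for $(x,y)\in A\times A$, are distinct and lie outside $A$. An equality $xby=x'by'$ with $(x,y)\ne(x',y')$ forces $x\ne x'$ and $b^{-1}(x'^{-1}x)b=y'y^{-1}$. This confines $b$ to one coset of the centralizer of $x'^{-1}x$, which has infinite index. The condition $xby\in A$ confines $b$ to finitely many cosets of the trivial subgroup, which also has infinite index. No group is covered by finitely many cosets of subgroups of infinite index \cite{Ne54}, so $b$ exists.

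For this $b$ we have $\|\alpha+\beta b\gamma\|=\|\alpha\|+\|\beta\|\,\|\gamma\|$ whenever $\alpha,\beta,\gamma$ are supported in $A$. Let $A$ run through an increasing exhaustion of $\Gamma$. The lemma follows for finitely supported $\alpha,\beta,\gamma$, and then in general, since $\|\alpha+\beta b_m\gamma\|$ is continuous in $(\alpha,\beta,\gamma)$ uniformly in $m$.
\end{proof}

Amenability enters through Reiter's condition: there are probability measures $\theta_n$ on $\Gamma$ with $\|\theta_nx-\theta_n\|\to0$ for all $x\in\Gamma$. Mixing in a fully supported measure with weight $1/n$, we may assume that each $\theta_n$ has full support. By dominated convergence, $\|\theta_n\rho(g-e)\|\to0$ for every probability measure $\rho$ and every $g\in\Gamma$.

Enumerate $\Gamma=\{c_1,c_2,\ldots\}$. For $k=10,11,\ldots$ in turn, $\rho_k$ is already determined, and we choose $\lambda_k$ in three steps.

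\begin{enumerate}
\item Put $A_k=\{c_1,\ldots,c_k\}\cup\{g:\|(g-e)\rho_k\|<19/10\}$. This set is finite. Indeed, take a finite $S$ with $\rho_k(S)\ge39/40$. If $g\notin SS^{-1}$, then $g^{-1}S$ misses $S$, so $\|(g-e)\rho_k\|\ge2\big(\rho_k(S)-\rho_k(g^{-1}S)\big)\ge19/10$.

\item Choose $n$ such that
\begin{equation}\label{eq: left}
\|\theta_n\rho_k(g-e)\|\le 1/k\qquad\text{for all }g\in A_k .
\end{equation}

\item Put $\lambda_k=b_m\theta_n$, with $m$ so large that for all $g\in A_k$
\begin{equation}\label{eq: right}
\|(g-e)(k\rho_k+\rho_k\lambda_k\rho_k)\|\ge(k+1)\|(g-e)\rho_k\|-1/k .
\end{equation}
This is possible by Lemma \ref{lem: lock} with $\beta=(g-e)\rho_k$, $\alpha=k\beta$ and $\gamma=\theta_n\rho_k$.
\end{enumerate}

Let $\nu$ be the resulting measure \eqref{eq: def}. It has full support, because the $\lambda_k$ do.

\begin{lem}\label{lem: left}
Every left harmonic function for $\nu$ is constant.
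\end{lem}

\begin{proof}
Fix $g\in\Gamma$ and put $l_k=\|\rho_k(g-e)\|$. For large $k$ we have $g\in A_k$, and then $\|\rho_k\lambda_k\rho_k(g-e)\|\le1/k$ by \eqref{eq: left}. Multiplying Lemma \ref{lem: resolvent}(b) by $g-e$ on the right, we obtain
\[
(k+1)\,l_{k+1}\le k\,l_k+5/k .
\]
Thus $k\,l_k=O(\log k)$, and $l_k\to0$.

A left harmonic $f$ satisfies $\langle f,(e-\nu)\alpha\rangle=0$ for all point masses $\alpha$, hence for all $\alpha\in\ell^1(\Gamma)$. Taking $\alpha=k\rho_k(g-e)$ and using Lemma \ref{lem: resolvent}(c), we get
\[
|f(g)-f(e)|=|\langle f,\tau_k\rho_k(g-e)\rangle|\le\|f\|_\infty\, l_k\to0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem: right}
For every $g\in\Gamma\setminus\{e\}$ there is a right harmonic function $f$ for $\nu$ with $|f|\le1$ and $f(g)-f(e)\ge1$.
\end{lem}

\begin{proof}
Put $r_k=\|(g-e)\rho_k\|$. We show by induction that $r_k\ge1+5/k$, starting from $r_{10}=2$. If $g\in A_k$, we multiply Lemma \ref{lem: resolvent}(b) by $g-e$ on the left and use \eqref{eq: right}:
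\[
r_{k+1}\ge r_k-\frac5{k(k+1)}\ge1+\frac5{k+1}.
\]
If $g\notin A_k$, then Lemma \ref{lem: resolvent}(a) and $k\ge10$ give
\[
r_{k+1}\ge\frac{19}{10}-\frac4{k+1}\ge1+\frac5{k+1}.
\]

Now let $s_k\colon\Gamma\to\{-1,0,1\}$ be the sign of $(g-e)\rho_k$, and put $f_k(x)=\langle s_k,x\rho_k\rangle$. Then $|f_k|\le1$ and $f_k(g)-f_k(e)=r_k\ge1$. By Lemma \ref{lem: resolvent}(c),
\[
\Big|f_k(x)-\sum_h\nu(h)f_k(xh)\Big|=|\langle s_k,x(e-\nu)\rho_k\rangle|\le2/k .
\]
A subsequence of $(f_k)$ converges pointwise. Its limit is right harmonic by dominated convergence, and it is the required $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
It remains to prove the ``if'' part and the freeness. Lift $\nu$ to a fully supported probability measure $\tilde\nu$ on $G$, by spreading each atom over the corresponding coset of $H$. By Lemma \ref{lem: factor}, the left and right harmonic functions for $\tilde\nu$ are exactly the pull-backs of those for $\nu$. So the left boundary of $\tilde\nu$ is trivial by Lemma \ref{lem: left}, and the right boundary $(B,\mu)=\partial(G,\tilde\nu)$ is non-trivial by Lemma \ref{lem: right}. By Lemma \ref{lem: factor} and the Poisson formula, $H$ acts trivially on $L^\infty(B,\mu)$, hence on $B$ mod $0$. Thus the action descends to $\Gamma$.

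Let $g\in G\setminus H$, and let $\Fix(g)\subset B$ be its set of fixed points. Lemma \ref{lem: right} and the Poisson formula provide $u\in L^\infty(B,\mu)$ with $|u|\le1$ and
\[
1\le\int_B\big(u(g\xi)-u(\xi)\big)\,d\mu(\xi)\le2\big(1-\mu(\Fix(g))\big).
\]
So $\mu(\Fix(g))\le1/2$ for {\em every} $g\notin H$. The Poisson formula sends the indicator of $\Fix(g)$ to the function
\[
x\mapsto\mu\{\xi: gx\xi=x\xi\}=\mu\big(\Fix(x^{-1}gx)\big),
\]
which is at most $1/2$ everywhere, since $x^{-1}gx\notin H$. As the Poisson formula is an isometry, this indicator has $L^\infty$-norm at most $1/2$, that is, $\mu(\Fix(g))=0$. Since $\Gamma$ is countable, its action is essentially free.
\end{proof}

\end{document}
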